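# Frobenius test exponents of parameter ideals: counterexamples and a sharp finiteness theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Katzman and Sharp asked whether one power of Frobenius tests the Frobenius closure of all parameter ideals in a local ring of characteristic $p$. We show that the answer is no for every $p$, even for $F$-injective normal domains. The exponent can be unbounded even along the Frobenius powers of a single parameter ideal, which answers their weaker question as well. We also prove that the answer is yes when the lower local cohomology, modulo Frobenius nilpotents, has dimension at most one. This threshold is sharp.

## 1. Introduction

Rings are Noetherian of prime characteristic $p$, and $q$ denotes a power of $p$. The Frobenius closure of an ideal $I$ is $I^F=\{v: v^q\in I^{[q]}\text{ for some }q\}$. Let $\operatorname{Fte}(I)$ be the least $e$ such that $v^{p^e}\in I^{[p^e]}$ for all $v\in I^F$. For a local ring $(R,\mathfrak m)$ of dimension $d$, put
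$$\operatorname{Fte}(R)=\sup\{\operatorname{Fte}(Q): Q\text{ a parameter ideal}\}.$$
Two questions go back to Katzman and Sharp [KS]. See [HKSY, HQ] for the first and [Br] for the second.

**Question 1.** Is $\operatorname{Fte}(R)$ finite for every local ring, or at least every equidimensional one?

**Question 2.** For a fixed ideal $I$, is $\sup_q\operatorname{Fte}(I^{[q]})$ finite?

### Previous results

Write $0^F$ for the submodule of Frobenius-nilpotent elements of $H^i_{\mathfrak m}(R)$, and define
$$\delta(R)=\max_{i<d}\ \dim \widehat R/\operatorname{Ann}_{\widehat R}\bigl(H^i_{\mathfrak m}(R)/0^F\bigr),$$
with $\delta(R)=-1$ if all these modules vanish. Finiteness of $\operatorname{Fte}(R)$ was proved for:

- Cohen–Macaulay rings, by Katzman and Sharp [KS];
- generalized Cohen–Macaulay rings, by Huneke, Katzman, Sharp and Yao [HKSY], with a sharp bound by Huong and Quy [HQ];
- rings with $\delta(R)=-1$, by Quy [Q];
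- rings with $\delta(R)\le0$, by Maddox [M]. This class contains the preceding ones.

See [MM] for a recent survey. Question 2 has a positive answer for ideals generated by regular sequences [KS].

Brenner [Br] showed that there is no bound valid for all ideals of a ring, using ideals with unboundedly many generators. He asked whether a bound exists when the number of generators is fixed, and proved positive results for two-dimensional graded rings over finite fields. Quy and Shimomoto [QS] found a non-equidimensional $F$-injective ring with $\operatorname{Fte}(R)>0$.

### New results

**Theorem A.** For every $p$ there are $F$-injective local rings $R$, essentially of finite type over $\overline{\mathbb F}_p$, with $\operatorname{Fte}(R)=\infty$ and $\delta(R)=2$, of each of the following kinds:

1. a reduced ring of dimension $3$;
2. a domain of dimension $4$;
3. a normal domain of dimension $5$.

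**Theorem B.** For every $p$ there is an $F$-injective normal local domain, essentially of finite type over $\mathbb F_p$ and with finite residue field, which has a parameter ideal $Q$ with $\sup_q\operatorname{Fte}(Q^{[q]})=\infty$.

**Theorem C.** If $\delta(R)\le1$, then $\operatorname{Fte}(R)<\infty$. Consequently $\operatorname{Fte}(R)<\infty$ in each of these cases:

1. $\dim R\le2$;
2. $\dim R=3$ and $\widehat R$ is equidimensional;
3. $\dim R=4$ and $\widehat R$ satisfies $(S_2)$, for example if $R$ is excellent and normal.

Thus both questions have negative answers. The bound on $\delta$ in Theorem C is optimal, and each dimension in Theorem A is the least possible for excellent rings of that kind. Proposition 3.3 also answers Brenner's question negatively, with three generators.

### Method

Parts of our argument resemble Goto and Sakurai's study of the socle ideals $Q:\mathfrak m$ [GS, Lemma 3.12 and Corollary 3.13]. They obtain statements uniform in $Q$ by analysing $R/Q$ through the canonical map $R/Q\to H^d_{\mathfrak m}(R)$. The target does not depend on $Q$. The kernel comes from lower local cohomology, and in a Buchsbaum ring it consists of socle elements.

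For Theorems A and B, one such socle element lets us encode an arbitrary ideal of finite colength in a parameter ideal. For Theorem C, we represent the kernel by a complex independent of $Q$ and control Frobenius on that complex.

Throughout §§2–5, $k=\overline{\mathbb F}_p$. A *graded algebra* is a finitely generated $\mathbb N$-graded $k$-algebra $A$ with $A_0=k$. Its local properties refer to the maximal ideal $A_+$.

## 2. Encoding an ideal with a Buchsbaum socle element

Let $(B,\mathfrak n)$ be the local ring of a $k$-variety at a closed point. Assume that $B$ is Buchsbaum and $F$-pure, and that $m=\dim B-\operatorname{depth}B\ge1$. For a graded algebra $A$, let $R(A,B)$ be the localization of $A\otimes_kB$ at the maximal ideal generated by $A_+$ and $\mathfrak n$. Its dimension is $\dim A+\dim B$.

**Lemma 2.1.** Let $I=(a_1,\dots,a_n,b_1,\dots,b_m)\subseteq A_+$, where the generators are homogeneous and $a_1,\dots,a_n$ is a system of parameters of $A$. Then $R=R(A,B)$ has a parameter ideal $Q$ such that
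$$\operatorname{Fte}(Q^{[q]})\ge\operatorname{Fte}(I^{[q]})\quad\text{for every }q.$$

*Proof.* Choose a maximal regular sequence $z=z_1,\dots,z_r$ in $B$. Extend it by $y_1,\dots,y_m$ to a system of parameters, generating an ideal $\mathfrak q$. Choose $u\in B$ representing a nonzero socle element of $B/(z)$.

The ring $B/(z)$ is Buchsbaum of positive dimension. In such a ring a parameter ideal meets $H^0_{\mathfrak n}$ in zero [GS, (2.6), (2.7)]. Hence $u\notin\mathfrak q$. By $F$-purity, $u^q\notin\mathfrak q^{[q]}$ for all $q$.

Put
$$Q=(a_1,\dots,a_n,\ b_1+y_1,\dots,b_m+y_m,\ z_1,\dots,z_r)R.$$
The $b_j$ are nilpotent modulo $(a_1,\dots,a_n)$, so $Q$ is a parameter ideal. We claim that for $w\in A$,
$$wu^q\in Q^{[q]}\iff w\in I^{[q]}.\tag{1}$$

Since $y_ju\in(z)$, we have $Iu\subseteq Q$. Hence $I^{[q]}u^q\subseteq Q^{[q]}$, which gives one implication. For the other, the map
$$R\longrightarrow A/I^{[q]}\otimes_kB/\mathfrak q^{[q]}$$
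kills $Q^{[q]}$. It sends $wu^q$ to $w\otimes u^q$, which is nonzero if $w\notin I^{[q]}$.

By (1), $(wu^q)^{p^e}\in Q^{[qp^e]}$ if and only if $w^{p^e}\in I^{[qp^e]}$. The lemma follows. ∎

**Lemma 2.2.** If $A$ is a domain, so is $R(A,B)$. If $A$ and $B$ are normal, so is $R(A,B)$. If $A$ is $F$-injective, so is $R(A,B)$.

*Proof.* The first two statements hold for products of varieties over an algebraically closed field. Tensoring Čech complexes gives Frobenius-compatible isomorphisms
$$H^i_{\mathfrak m}(R)\cong\bigoplus_{a+b=i}H^a_{A_+}(A)\otimes_kH^b_{\mathfrak n}(B).$$
An $F$-pure ring is $F$-injective, and over a perfect field a tensor product of injective $p$-linear maps is injective. ∎

We use the following rings $B$. Each has exactly one nonzero lower local cohomology module, and that module is $k$. Such a ring is Buchsbaum [SV, Proposition I.2.12].

- Let $B'$ be the localization of $\{f\in k[x,y]:f(0,0)=f(1,0)\}$ at the glued point. Its completion is $k[[x,y,x',y']]/\bigl((x,y)\cap(x',y')\bigr)$. So $B'$ is an $F$-pure domain of dimension $2$ and depth $1$, with $H^1_{\mathfrak n}(B')=k$.

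- For $m\ge1$, let $B_m$ be the section ring of $(E\times\mathbb P^m,\mathcal O(1,1))$, localized at the vertex, where $E$ is a smooth ordinary plane cubic. It is a normal domain of dimension $m+2$. It is $F$-pure because $E\times\mathbb P^m$ is Frobenius split. By the Künneth formula, its only nonzero lower local cohomology is $H^2_{\mathfrak n}(B_m)=H^1(E,\mathcal O_E)=k$.

## 3. Three-generated ideals with large exponent

Fix a smooth projective curve $C$ of genus $2$ over $k$ whose Jacobian $\mathcal J=\operatorname{Pic}^0(C)$ is simple and ordinary. Such a curve exists. Indeed, simple ordinary abelian surfaces over $k$ exist [HZ], each is isogenous to a principally polarized one, and a simple principally polarized surface is a Jacobian by Weil's theorem.

Let $F$ be the absolute Frobenius of $C$, and let $\mathcal E$ be the vector bundle $F_*\mathcal O_C/\mathcal O_C$. For each line bundle $L$ there is an exact sequence
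$$0\to L\to F_*(L^p)\to\mathcal E\otimes L\to0.\tag{2}$$
Following Raynaud [R], put
$$\Theta=\{L\in\mathcal J:H^0(\mathcal E\otimes L)\ne0\}.$$

For $L\in\mathcal J$ we have $\chi(\mathcal E\otimes L)=0$. So $\Theta$ is locally the zero set of the determinant of a square matrix computing cohomology. By (2), $\Theta$ contains the points of order $p$. It does not contain $0$, because $C$ is ordinary. Thus $\Theta$ is nonempty of pure dimension one.

Sequence (2) also gives, for $L\in\mathcal J$:

- **(a)** If $L\notin\Theta$, then $F:H^1(L)\to H^1(L^p)$ is bijective.
- **(b)** If $L\in\Theta$ and $L^p\not\cong\mathcal O_C$, then this map is not injective.

The next lemma is a special case of results of Bogomolov–Tschinkel and Poonen [BT, P]. We include a proof.

**Lemma 3.1.** Every irreducible curve $Y\subset\mathcal J$ contains infinitely many points of order prime to $p$.

*Proof.* Let $X$ be the normalization of $Y$, with Jacobian $G$. The induced homomorphism $G\to\mathcal J$ is surjective because $\mathcal J$ is simple. So we can embed $X$ in $G$ by a translate of the Abel–Jacobi map in such a way that this homomorphism maps $X$ onto $Y$. It suffices to prove the assertion for $X\subset G$.

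Connected étale covers of $G$ restrict to connected étale covers of the smooth curve $X$ [Mi, Proposition 9.1]. Every isogeny is a purely inseparable one followed by an étale one. Hence $[p^a]^{-1}X$ is irreducible for every $a$.

Choose a finite field $k_1$ over which $G$, $X$ and all points of $G[p](k)$ are defined. Let $k_n$ be its extension of degree $n$, and let $\pi$ be the Frobenius endomorphism over $k_1$. If $p\nmid n$, then $1+\pi+\dots+\pi^{n-1}$ acts as $n$ on $G[p](k)$, so it is injective on $G[p^\infty](k)$. Therefore
$$G(k_n)[p^\infty]=G(k_1)[p^\infty].$$

Let $p^a$ kill this finite group. By Weil's estimate, the geometrically irreducible curve $[p^a]^{-1}X$ has infinitely many points over $\bigcup_{p\nmid n}k_n$. Their images under the finite map $[p^a]$ lie on $X$ and have order prime to $p$. ∎

**Lemma 3.2.** For arbitrarily large $e$ there is $L\in\mathcal J$ of order prime to $p$ such that $L^{p^e}\in\Theta$ and $L^{p^i}\notin\Theta$ for $0\le i<e$.

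*Proof.* First, no irreducible curve $Y\subset\mathcal J$ satisfies $[p^n]Y=Y$ with $n\ge1$. Otherwise the induced self-map of its normalization has degree $p^{2n}$, since $[p^n]^*$ multiplies numerical divisor classes by $p^{2n}$. As $\mathcal J$ is ordinary, $[p^n]$ is the $n$-fold relative Frobenius followed by an étale isogeny. We obtain a separable map of degree $p^n$ between two smooth curves of the same genus. That genus is at least $2$, since $\mathcal J$ is simple. This contradicts the Riemann–Hurwitz formula.

Since $\Theta$ has finitely many components, some component $Y$ therefore satisfies $[p^i]Y\not\subseteq\Theta$ for all $i\ge1$. Each set $Y\cap[p^i]^{-1}\Theta$ is then finite.

Given $e_0$, Lemma 3.1 provides $M\in Y$ of order prime to $p$ with $M^{p^i}\notin\Theta$ for $1\le i\le e_0$. The point $M$ is periodic under $[p]$. So there is a least $e\ge0$ with $M^{p^{e+1}}\in\Theta$, and $e\ge e_0$. Take $L=M^p$. ∎

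Fix a line bundle $H$ of degree at least $4$ such that $H^0(\mathcal E\otimes H^{-n})=0$ for all $n\ge1$. Any sufficiently high power of an ample bundle works. Put
$$S=\bigoplus_{n\ge0}H^0(C,H^n).$$
This is a normal graded domain of dimension $2$, with $H^2_{S_+}(S)=\bigoplus_{n\le0}H^1(H^n)$. By (2) and ordinarity, $S$ is $F$-injective.

We pass from cohomology classes to ideals using syzygy bundles, as in [Br].

**Proposition 3.3.** Let $L$ and $e$ be as in Lemma 3.2. There is an ideal $J=(a_1,a_2,a_3)$, with $a_i\in S_2$ and $a_1,a_2$ a system of parameters, that has the following property. For every $q$ with $L^q\cong L$, including $q=1$, there is $w\in S_{3q}$ with
$$w^{p^e}\notin J^{[qp^e]},\qquad w^{p^{e+1}}\in J^{[qp^{e+1}]}.$$

*Proof.* The bundles $L^{\pm1}\otimes H$ are globally generated. Choose sections $\sigma_1,\sigma_2$ of $L\otimes H$ and $\tau_1,\tau_2$ of $L^{-1}\otimes H$ whose four zero sets are pairwise disjoint. Put
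$$a_1=\sigma_1\tau_1,\qquad a_2=\sigma_2\tau_2,\qquad a_3=\sigma_1\tau_2.$$
Then $a_1$ and $a_2$ have no common zero. For every $q$ we have a complex
$$0\to L^q\oplus L^{-q}
\xrightarrow{\left(\begin{smallmatrix}\tau_2^q&0\\0&\sigma_1^q\\-\tau_1^q&-\sigma_2^q\end{smallmatrix}\right)}
(H^q)^{\oplus3}\xrightarrow{(a_1^q,\,a_2^q,\,a_3^q)}H^{3q}\to0.$$
It is exact, because the maximal minors of the first matrix are the $\pm a_i^q$, which have no common zero. Since $H^1(H^q)=0$, the connecting map is an isomorphism
$$(S/J^{[q]})_{3q}\cong H^1(L^q)\oplus H^1(L^{-q}).$$
Taking $p$-th powers maps the sequence for $q$ to the sequence for $pq$. So these isomorphisms commute with Frobenius.

Now suppose $L^q\cong L$. By (a), $F^e:H^1(L^q)\to H^1(L^{qp^e})$ is bijective. The bundle $L$ is nontrivial of order prime to $p$, so by (b) the next Frobenius map has a nonzero kernel. Pull back a nonzero element of that kernel to $H^1(L^q)$, and let $w$ represent it. ∎

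## 4. Proof of Theorem A

Proposition 3.3 gives ideals $J=(a_1,a_2,a_3)$ of $S$ with $\operatorname{Fte}(J)$ arbitrarily large. Apply Lemmas 2.1 and 2.2 with $m=1$. The ring $R(S,B')$ is an $F$-injective domain of dimension $4$, and $R(S,B_1)$ is an $F$-injective normal domain of dimension $5$. Both have infinite Frobenius test exponent. In both, the only nonzero lower local cohomology module is $H^2_{S_+}(S)\otimes_kk$, so $\delta=2$.

For dimension $3$, let $T=k[X_1,X_2,X_3]$. Let $R$ be the localization at the homogeneous maximal ideal of
$$S\times_kT=S[X_1,X_2,X_3]/S_+(X_1,X_2,X_3).$$
This ring is reduced. The Frobenius-compatible exact sequence
$$0\to S\times_kT\to S\times T\to k\to0$$
shows that its nonzero local cohomology modules are $k$, $H^2_{S_+}(S)$ and $H^3_{T_+}(T)$, in degrees $1$, $2$ and $3$. So $R$ is $F$-injective and $\delta(R)=2$.

The ideal $Q=(a_1+X_1,a_2+X_2,a_3+X_3)$ is a parameter ideal. Let $w\in S_3$. If $w^q\in Q^{[q]}$, setting $X_i=0$ gives $w^q\in J^{[q]}$. Conversely, if $w^q\in J^{[q]}$, write $w^q=\sum c_ia_i^q$ with $c_i\in S_q$. Since $c_iX_i=0$, we get $w^q=\sum c_i(a_i+X_i)^q$. Proposition 3.3 now gives $\operatorname{Fte}(R)=\infty$. ∎

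## 5. Proof of Theorem B

We construct one ideal whose Frobenius powers detect all the ideals $J$ of Proposition 3.3. The tool is Katzman's polynomial [K], in the homogeneous form
$$f(s,t,x,y)=xy(x-y)(sx-ty).$$
Adding variables to improve the singularities of such an example is an idea of Singh and Swanson [SS].

Let $U=k[s,t,x,y,r,z]/(rz-f)$, graded by $\deg r=4$ and all other variables of degree $1$. For $\lambda\in\mathbb F_q\setminus\{0,1\}$, put
$$\Delta=\sum_{i=0}^{q-2}s^{q-2-i}t^i=\prod_{\mu\in\mathbb F_q\setminus\{0,1\}}(t-\mu s),
\qquad
\eta=\frac{\Delta}{t-\lambda s}\;z^{q-1}xy^{q-1}(x-y).$$
The element $\eta$ is homogeneous of degree $3q-3$.

**Lemma 5.1.**

1. $(t-\lambda s)\eta\in(x,y,z)^{[q]}$.
2. In $U_\lambda=U/(s-1,t-\lambda)$ we have $\eta^{p^e}\notin(x,y,z)^{[qp^e]}$ for all $e\ge0$.

*Proof.* Put $\varepsilon=z^{q-1}xy(x-y)$. Then $(sx-ty)\varepsilon=rz^q$. So modulo $z^q$,
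$$(t-\lambda s)\eta=\Delta y^{q-2}\varepsilon
\equiv s^{q-2}\sum_{i=0}^{q-2}x^iy^{q-2-i}\varepsilon
=s^{q-2}z^{q-1}xy(x^{q-1}-y^{q-1}).$$
This proves the first assertion.

The ring $U_\lambda$ is $k[x,y,r,z]/(rz-xyg)$, where $g=(x-y)(x-\lambda y)$. It is $F$-pure by Fedder's criterion [F], so it suffices to treat $e=0$. In $U_\lambda$, the element $\eta$ is a nonzero scalar times $z^{q-1}xy^{q-1}(x-y)$.

Give $z,r,x,y$ the weights $1,-1,0,0$. The part of $U_\lambda$ of weight $q-1$ is $k[x,y]z^{q-1}$, and the corresponding part of $(x,y,z)^{[q]}$ is $(x^q,y^q,xyg)z^{q-1}$. Since $(x^q,y^q):xy=(x^{q-1},y^{q-1})$, membership of $\eta$ would give
$$y^{q-2}(x-y)\in(x^{q-1},y^{q-1},g)\subset k[x,y].$$
Every form of degree $q-1$ in this ideal takes equal values at $(1,1)$ and $(\lambda,1)$. But $y^{q-2}(x-y)$ takes the values $0$ and $\lambda-1$. ∎

**The ring.** Choose a spanning set $g_1,\dots,g_l$ of $S_2$ with $\sum g_j=0$. Adding a common constant to the coefficients shows that every element of $S_2$ can be written as $\sum\lambda_jg_j$ with all $\lambda_j\notin\{0,1\}$.

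Let $\nu$ run over the pairs $(i,j)$ with $1\le i\le3$ and $1\le j\le l$. Put
$$W=k[s,\{t_\nu,x_\nu,y_\nu,r_\nu,z_\nu\}_\nu]\big/\bigl(r_\nu z_\nu-f(s,t_\nu,x_\nu,y_\nu)\bigr)_\nu,
\qquad A=S\otimes_kW.$$

If $D$ is a normal domain and $0\ne c\in D$, then $D[r,z]/(rz-c)$ is the extended Rees algebra of the principal ideal $(c)$, so it is a normal domain. By induction, $W$ is a normal complete intersection domain. It is $F$-pure by Fedder's criterion: the $(p-1)$-st power of the product of its equations contains the monomial $\prod_\nu(r_\nu z_\nu)^{p-1}$. As in Lemma 2.2, $A$ is an $F$-injective normal graded domain.

**The ideal.** Put $\alpha_i=\sum_jt_{ij}g_j$, $\ \mathfrak c=(x_\nu,y_\nu,z_\nu)_\nu$ and $b=4+9l$. Define
$$I_0=(\alpha_1,\alpha_2,\alpha_3)+\mathfrak c,\qquad I=I_0+A_{>b}.$$
The ideal $I$ is homogeneous and $A_+$-primary. We claim that $\sup_q\operatorname{Fte}(I^{[q]})=\infty$.

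Take $e$, $L$ and $J$ from Proposition 3.3. Write $a_i=\sum_j\lambda_{ij}g_j$ with $\lambda_{ij}\notin\{0,1\}$. Because $L$ has order prime to $p$, we can choose $q$ such that $L^q\cong L$ and all $\lambda_\nu$ lie in $\mathbb F_q$. Let $w\in S_{3q}$ be given by the proposition. Let $\eta_\nu$ be the element of Lemma 5.1 for $\lambda_\nu$, in the variables indexed by $\nu$. Put
$$\zeta=\prod_\nu\eta_\nu,\qquad v=s^q\zeta w.$$

By Lemma 5.1(1), $(\alpha_i-sa_i)\zeta\in\mathfrak c^{[q]}$. Hence $(\alpha_i^q-s^qa_i^q)\zeta\in\mathfrak c^{[q]}$, and so $s^q\zeta J^{[q]}\subseteq I_0^{[q]}$. Since $w\in(J^{[q]})^F$, it follows that $v\in(I^{[q]})^F$.

Setting $s=1$ and $t_\nu=\lambda_\nu$ gives a homomorphism
$$A/I_0^{[qp^e]}\longrightarrow S/J^{[qp^e]}\otimes_k\bigotimes_\nu U_{\lambda_\nu}/(x,y,z)^{[qp^e]}.$$
It sends $v^{p^e}$ to a tensor product of nonzero elements. So $v^{p^e}\notin I_0^{[qp^e]}$.

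The element $v$ is homogeneous of degree at most $bq$. The ideals $I^{[qp^e]}$ and $I_0^{[qp^e]}$ agree in degrees at most $bqp^e$. Therefore $v^{p^e}\notin I^{[qp^e]}$, and $\operatorname{Fte}(I^{[q]})>e$. This proves the claim.

**Passing to a parameter ideal.** Generate $I$ by a homogeneous system of parameters and $m\ge1$ further homogeneous elements. By Lemmas 2.1 and 2.2, $R=R(A,B_m)$ is an $F$-injective normal domain with a parameter ideal $Q$ such that $\sup_q\operatorname{Fte}(Q^{[q]})=\infty$.

Finally, $R$ is the localization of a graded algebra at its vertex. That algebra and generators of $Q$ are defined over a finite field $k_0$. So $R=R_0\otimes_{k_0}k$ and $Q=Q_0R$, where $R_0$ is local with residue field $k_0$ and $Q_0$ is a parameter ideal. By faithful flatness, $R_0$ is an $F$-injective normal domain. Frobenius is bijective on $k_0$ and $k$, so the kernels of the Frobenius maps $R_0/Q_0^{[q]}\to R_0/Q_0^{[qp^e]}$ commute with this field extension. Hence $\operatorname{Fte}(Q_0^{[q]})=\operatorname{Fte}(Q^{[q]})$ for all $q$. ∎

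## 6. Frobenius complexes supported on a curve

In this section $(R,\mathfrak m)$ is complete with perfect residue field, so its Frobenius map is finite. Let $\mathcal D$ be the bounded derived category of finitely generated $R$-modules. We use three standard facts.

- **Hartshorne–Speiser–Lyubeznik (HSL) theorem** [Sh]. For a $p$-linear endomorphism $\psi$ of an Artinian module over a Noetherian local ring, the chain $\ker\psi^n$ stabilizes.
- **Ghost lemma** [Bh, Lemma 3.2]. Consider complexes with cohomology in a fixed interval of $n$ degrees. A composite of $n$ morphisms between them, each zero on cohomology, is zero.
- **Supports** [O, Lemma 2.1]. The objects of $\mathcal D$ with cohomology supported on a closed set $Y$ form a full subcategory equivalent to the bounded derived category of finitely generated modules supported on $Y$.

A *Frobenius complex* is an object $N\in\mathcal D$ with a morphism $\varphi:N\to F_*N$. Write $\varphi^e:N\to F^e_*N$ for the iterates. Morphisms of Frobenius complexes are morphisms in $\mathcal D$ commuting with $\varphi$. A *triangle* of Frobenius complexes is a distinguished triangle whose three maps are such morphisms. By axiom TR3, every morphism extends to a triangle.

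For a homological functor $\Phi:\mathcal D\to\mathrm{Ab}$, put $\Phi_n(N)=\Phi(F^n_*N)$. These groups form a direct system, with limit $\Phi_\infty(N)$.

**Definition.** $N$ is *uniform* if there is $e$ such that, for every $\Phi$,
$$\ker(\Phi_0(N)\to\Phi_\infty(N))=\ker(\Phi_0(N)\to\Phi_e(N)).$$
It is *stationary* if $e$ can be chosen so that, in addition, $\Phi_e(N)\to\Phi_\infty(N)$ is surjective for every $\Phi$.

Both properties are preserved by shifts. If $N$ is uniform, applying the definition to $\Phi\circ F^n_*$ shows that an element of $\Phi_n(N)$ which dies in the limit already dies in $\Phi_{n+e}(N)$.

**Lemma 6.1.** Let $N'\to N\to N''\to N'[1]$ be a triangle of Frobenius complexes.

1. If some iterate of $\varphi$ on $N'$ is zero and $N''$ is uniform, then $N$ is uniform.
2. If $N'$ is uniform and $N''$ is stationary, then $N$ is uniform.
3. If $N'$ and $N''$ are stationary, so is $N$.

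*Proof.* Take one $e$ that works for all the hypotheses. Let $x\in\Phi_0(N)$ die in the limit. Its image in $\Phi_e(N'')$ is zero, so its image in $\Phi_e(N)$ lifts to some $x'\in\Phi_e(N')$.

In case 1, $x'$ dies at level $2e$, and hence so does $x$.

In case 2, the limit class of $x'$ comes from $\Phi_\infty(N''[-1])$, and hence from an element of $\Phi_e(N''[-1])$. Subtract the image of that element from $x'$. The result is another lift, and it dies in the limit. It therefore dies at level $2e$, and so does $x$.

For case 3, it remains to prove surjectivity. Let $x\in\Phi_\infty(N)$, and represent its image in $\Phi_\infty(N'')$ by $y''\in\Phi_e(N'')$. The boundary of $y''$ in $\Phi_e(N'[1])$ dies in the limit, hence at level $2e$. So at that level $y''$ lifts to some $y\in\Phi_{2e}(N)$. In the limit, $x-y$ comes from $\Phi_\infty(N')$, and hence from $\Phi_e(N')$. Thus $\Phi_{2e}(N)\to\Phi_\infty(N)$ is surjective. ∎

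**Lemma 6.2.** A Frobenius complex with finite-length cohomology is stationary.

*Proof.* Use Lemma 6.1(3). Truncation reduces us to a module $N$. The $\varphi$-stable filtration $\mathfrak m^jN$ reduces us to a finite-dimensional vector space over the residue field. On the subspace $\bigcup_n\ker\varphi^n$, the map $\varphi$ is nilpotent. On the quotient it is injective, and hence bijective because the field is perfect. Both are clearly stationary. ∎

**Lemma 6.3.** Let $V$ be a complete discrete valuation ring with finite Frobenius. Let $P$ be a finite free $V$-module and $\psi:P\to F_*P$ a linear map. There is $e$ such that, for every $n\ge e$, the map $\psi^e$ factors $V$-linearly through $\psi^n$.

*Proof.* Each $P_n=F^n_*P$ is finite free. Let $M_n\subseteq P^*$ be the image of the dual map $(\psi^n)^*:P_n^*\to P^*$. The $M_n$ form a descending chain.

The Matlis dual of $P^*/M_n$ is the kernel of the $n$-th iterate of the $p$-linear map induced by $\psi$ on the Artinian module $P\otimes_V(\operatorname{Frac}V/V)$. By HSL, there is $e$ with $M_n=M_e$ for all $n\ge e$. Since $P_e^*$ is free, the map $P_e^*\to M_e$ lifts through the surjection $P_n^*\to M_e$. Dualize. ∎

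**Proposition 6.4.** Let $\mathfrak a\subseteq\mathfrak m$ be a radical ideal with $\dim R/\mathfrak a\le1$. Let $N$ be a Frobenius complex such that $\varphi$ acts nilpotently on $H^i(N)_y$ for all $i$ and all $y\in\mathfrak a$. Then $N$ is uniform.

*Proof.* For $c\in R$, let $N(c)$ denote $N$ with the structure map $F_*(c^{p-1})\circ\varphi$. Its $e$-th iterate is $F^e_*(c^{p^e-1})\circ\varphi^e$. Multiplication by $c$ is a morphism of Frobenius complexes $N(c)\to N$.

*Step 1: reduction to support in $V(\mathfrak a)$.* Let $y\in\mathfrak a$. By the ghost lemma, some iterate of $\varphi$ is zero in $D(R_y)$. Hom groups in $\mathcal D$ commute with localization. So there is $s$ such that, for all large $e$,
$$F^e_*(y^{sp^e})\circ\varphi^e=\varphi^e\circ y^s=0.$$
Take $c=y^{s+1}$. If $p^e\ge s+1$, then $y^{sp^e}$ divides $c^{p^e-1}$. Hence the structure map of $N(c)$ has a zero iterate.

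By Lemma 6.1(1), we may replace $N$ by a cone of $N(c)\to N$. The long exact sequence shows that the cone still satisfies the hypothesis, and its support lies in $\operatorname{Supp}N\cap V(y)$. Repeating this for generators of $\mathfrak a$, we may assume $\operatorname{Supp}N\subseteq V(\mathfrak a)$.

*Step 2: reduction to a reduced ring of dimension one.* By the fact on supports, we can represent $\varphi$ by a roof $N\leftarrow M\to F_*N$ of bounded complexes of finitely generated modules, all killed by some $\mathfrak a^n$. If $p^b\ge n$, applying $F^b_*$ gives a roof of complexes of $R/\mathfrak a$-modules. So $F^b_*N$ is obtained by restriction of scalars from a Frobenius complex over $R/\mathfrak a$.

Restriction of scalars preserves uniformity, and $N$ is uniform if $F^b_*N$ is. We may thus replace $R$ by $R/\mathfrak a$. By Lemma 6.2, we may assume that $R$ is reduced of dimension one.

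*Step 3: comparison with the normalization.* The normalization $V$ of $R$ is finite over $R$ and is a product of complete discrete valuation rings. Choose a nonzerodivisor $t\in\mathfrak m$. Then $K=R_t=V_t$ is a product of fields.

Let $P^i\subseteq H^i(N)_t$ be the $V$-span of the image of $H^i(N)$. It is finite projective over $V$ and stable under $\varphi$. So $P=\bigoplus_iP^i[-i]$ is a Frobenius complex. Call its structure map $\rho$.

Objects and morphisms of $D(K)$ are determined by cohomology. Hence there is an isomorphism $\iota:P_t\to N_t$ commuting with the structure maps. Choose $\alpha:P\to N$ in $\mathcal D$ with $\alpha_t=t^a\iota$ for some $a\ge0$. The morphism
$$\theta=\varphi\circ\alpha-F_*\alpha\circ F_*(t^{a(p-1)})\circ\rho$$
vanishes after inverting $t$. So $t^b\theta=0$ for some $b$.

Replacing $(\alpha,a)$ by $(t^b\alpha,a+b)$ replaces $\theta$ by $t^b\theta=0$. Then $\alpha:P(t^a)\to N$ is a morphism of Frobenius complexes, and its cone has finite-length cohomology.

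Apply Lemma 6.3 to each $P^i(t^a)$ over each factor of $V$. The resulting factorizations are $R$-linear, so they show that $P(t^a)$ is uniform. The cone is stationary by Lemma 6.2. Lemma 6.1(2) completes the proof. ∎

## 7. Proof of Theorem C

Suppose $\delta(R)\le1$. We may assume $d\ge1$.

**Reductions.** By HSL, choose $h$ such that $F^h$ kills $0^F$ in every $H^i_{\mathfrak m}(R)$. There is an ideal $\mathfrak b\subseteq\mathfrak m\widehat R$ with $\dim\widehat R/\mathfrak b\le1$ and
$$F^h(\mathfrak b\,H^i_{\mathfrak m}(R))=0\qquad(i<d).\tag{3}$$

Complete $R$ and extend a coefficient field to its algebraic closure. This gives a faithfully flat extension $R\to R'$, where $R'$ is complete with maximal ideal $\mathfrak mR'$ and perfect residue field. Parameter ideals extend to parameter ideals, so $\operatorname{Fte}(R)\le\operatorname{Fte}(R')$. By flat base change, (3) holds for $\mathfrak bR'$, and $\dim R'/\mathfrak bR'\le1$. We may therefore assume $R=R'$, enlarging $h$ if necessary.

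**A complex carrying the lower local cohomology.** Let $\omega^\bullet$ be the normalized dualizing complex, and let $\mathbb D=R\mathrm{Hom}(-,\omega^\bullet)$. For $X\in\mathcal D$, local duality identifies $H^{-i}(\mathbb DX)$ with the Matlis dual of $H^i_{\mathfrak m}(X)$. Dualizing the truncation triangle of $\omega^\bullet$ gives a triangle
$$N\to R\to G\to N[1],\qquad N=\mathbb D(\tau_{>-d}\,\omega^\bullet),\quad G=\mathbb D(\tau_{\le-d}\,\omega^\bullet).\tag{4}$$
Here $H^i_{\mathfrak m}(N)=H^i_{\mathfrak m}(R)$ for $i<d$, and $H^i_{\mathfrak m}(N)=0$ for $i\ge d$. The only local cohomology of $G$ is $H^d_{\mathfrak m}(G)=H^d_{\mathfrak m}(R)$.

The complex $F_*G$ also has local cohomology only in degree $d$. So $\mathbb DF_*G$ is concentrated in degree $-d$, while $\mathbb DN$ lies in degrees greater than $-d$. It follows that $\operatorname{Hom}(N,F_*G)=0$. The Frobenius map $R\to F_*R$ therefore extends to make (4) a triangle of Frobenius complexes.

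Let $y\in\mathfrak b$. By (3), the morphisms $F^{jh}_*(\varphi^h\circ y)$ are zero on local cohomology, so their duals are zero on cohomology. The dual complexes have cohomology in degrees $-d+1,\dots,0$. By the ghost lemma, the composite of these morphisms for $j=0,\dots,d-1$ is zero.

On $H^i(N)$ this composite is $\xi\mapsto y^s\varphi^{dh}(\xi)$ for some $s$. Hence $\varphi$ is nilpotent on $H^i(N)_y$. By Proposition 6.4, with $\mathfrak a=\sqrt{\mathfrak b}$, the complex $N$ is uniform. Let $e$ be its constant.

**The bound.** Let $Q=(x_1,\dots,x_d)$ be any parameter ideal, and let $K^\bullet$ be its Koszul cochain complex, in degrees $0,\dots,d$. Put
$$\Phi(X)=H^d(K^\bullet\otimes X).$$
Then $\Phi_n(R)=R/Q^{[p^n]}$, and the transition maps are the $p$-th power maps.

For $X\in\mathcal D$ we have $K^\bullet\otimes X\simeq K^\bullet\otimes R\Gamma_{\mathfrak m}X$. Taking $X=F^n_*G$ shows that $\Phi_n(G[-1])=0$, and that $\Phi_n(G)$ is naturally the annihilator of $Q$ in $F^n_*H^d_{\mathfrak m}(R)$. So (4) gives exact sequences of groups
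$$0\to\Phi_n(N)\to R/Q^{[p^n]}\to H^d_{\mathfrak m}(R),$$
compatible with Frobenius.

Let $v\in Q^F$. Its image in $H^d_{\mathfrak m}(R)$ is Frobenius-nilpotent, so it is killed by $F^h$. Hence the class of $v^{p^h}$ lies in $\Phi_h(N)$. This class dies in $\Phi_\infty(N)$, because all the maps $\Phi_n(N)\to R/Q^{[p^n]}$ are injective. By uniformity it dies at level $h+e$. Thus
$$v^{p^{h+e}}\in Q^{[p^{h+e}]}.$$
Neither $h$ nor $e$ depends on $Q$, so $\operatorname{Fte}(R)\le h+e$.

**The listed cases.** We may assume that $R$ is complete. The Matlis dual of $H^i_{\mathfrak m}(R)$ has dimension at most $i$, which gives case 1.

If $R$ is equidimensional, these duals for $i<d$ are supported on the non-Cohen–Macaulay locus. So $\delta(R)\le1$ whenever that locus has dimension at most one.

For case 2, note that $\operatorname{Fte}(R)\le\operatorname{Fte}(R_{\rm red})+a$ if $(\sqrt0)^{[p^a]}=0$. We may thus assume that $R$ is reduced. Then its non-Cohen–Macaulay locus has codimension at least two, and so has dimension at most one.

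In case 3, the complete $(S_2)$ ring $R$ is equidimensional. Its non-Cohen–Macaulay locus has codimension at least three, and so again has dimension at most one. ∎
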